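\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The Critical Exponent for the Scattering Transform]{The Critical Sobolev Exponent for the Scattering Transform of the Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34L25; Secondary 34L40, 47B35, 81U40}
\keywords{inverse scattering, nonlinear Fourier transform, Hankel operator, strong Szeg\H o theorem}

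\begin{abstract}
In Riccati variables, the scattering transform for the Schr\"odinger equation on the line is known to be a locally bi-Lipschitz bijection from the weighted space $L^{2,s}$ onto a subset of $H^s$ when $s>1/2$. We treat the remaining exponents. At $s=1/2$ the transform is a homeomorphism onto an explicit subset of $H^{1/2}$, but it is nowhere Lipschitz. For $0\le s<1/2$ it is continuous into $H^s$ and obeys a linear bound, but it is not injective. We find exactly which concave weights give injectivity, and we extend the bijection to potentials with bound states.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to determine for which $s$ the scattering transform of the one-dimensional Schr\"odinger equation carries the weighted space $L^{2,s}$ bijectively onto a class of reflection coefficients in $H^s$. Hryniv, Mykytyuk, and Perry \cite{HMP} proved that it does so for $s>1/2$. Their proof uses the inclusion $L^{2,s}\subset L^1$ and the algebra property of $H^s$, and both fail at $s=1/2$. That exponent is nevertheless the natural one: it is scale invariant, and it is needed to cover the Faddeev--Marchenko class.

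We begin with the variables. Let $q\in H^{-1}(\R)$ be real, with $-d^2/dx^2+q\ge0$. By \cite{KPST}, the equation $-y''+qy=0$ has positive solutions $y_\pm$, unique up to constant factors, with $\int_{\R^\pm}y_\pm^{-2}=\infty$. The functions $u_\pm=y_\pm'/y_\pm$ satisfy $q=u_\pm'+u_\pm^2$, and $u_--u_+$ is continuous and nonnegative. Let $u$ equal $u_\pm$ on $\R^\pm$, and put $\alpha=(u_--u_+)(0)$. Then
\begin{equation}\label{q}
q=u'+u^2+\alpha\delta_0 .
\end{equation}
The pair $(u,\alpha)$ is the \emph{Riccati representation} of \cite{HMP2,HMP}. The potential is \emph{generic} if $\alpha>0$ and \emph{exceptional} if $\alpha=0$. We write $\nu=1$ in the first case and $\nu=0$ in the second.

Let $L^{2,s}$ have the norm $\|(1+|x|)^su\|_{L^2}$, and set
\[
\check g(x)=\frac1\pi\int_\R g(k)e^{2ikx}\,dk,\qquad \|g\|_{H^s}=\|\check g\|_{L^{2,s}} .
\]
With $u$ always real, put $\cD_s^0=L^{2,s}\times\{0\}$ and $\cD_s^1=L^{2,s}\times(0,\infty)$. If $s\ge1/2$, each such pair is the Riccati representation of the potential \eqref{q}, because $\int_0^xu=O(\sqrt{\log|x|})$ at infinity. In Section~\ref{s:pre} we define the reflection coefficients $r_\pm$, and hence the scattering maps $\cS_\pm:(u,\alpha)\mapsto r_\pm$, for all $u\in L^2$ and $\alpha\ge0$.

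For $s\ge1/2$, let $\cR_s^\nu$ be the set of $r\in H^s$ such that $r(-k)=\overline{r(k)}$, $|r|<1$ a.e.,
\[
\ell_r:=\log\bigl[(1+k^{-2})^\nu(1-|r|^2)\bigr]\in H^s,
\]
and, if $\nu=1$, also $\lim_{y\downarrow0}(P_yr)(0)=-1$. Here $P_y$ is convolution with the Poisson kernel. We give $\cR^\nu_s$ the metric
\[
\|r_1-r_2\|_{H^s}+\|\ell_{r_1}-\ell_{r_2}\|_{H^s}.
\]
For $s>1/2$ these are the spaces $H_1^s$ and $\cR_s$ of \cite{HMP}, with locally equivalent metrics. Theorems 1.1 and 1.2 of that paper state that
\begin{equation}\label{known}
\cS_\pm:\cD^\nu_s\to\cR^\nu_s\ \text{ is a locally bi-Lipschitz bijection for } s>1/2 .
\end{equation}
For $\nu=0$ and $s=1$ this goes back to Zhou \cite{Zhou}. Our main result shows which parts of \eqref{known} hold for the other exponents.

\begin{theorem}\label{t:main}
Let $\nu\in\{0,1\}$.
\begin{enumerate}
\item[(i)] The maps $\cS_\pm$ are homeomorphisms of $\cD^\nu_{1/2}$ onto $\cR^\nu_{1/2}$.
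\item[(ii)] As maps into $H^{1/2}$, they are not Lipschitz on any nonempty open subset of $\cD^\nu_{1/2}$.
\item[(iii)] For $0\le s\le1/2$ they are continuous from $\cD_s^\nu$ to $H^s$, and
\[
\|r_\pm\|_{H^s}^2\le C\bigl(\|u\|_{L^{2,s}}^2+\alpha+\nu\bigr)
\]
with an absolute constant $C$.
\item[(iv)] For $0\le s<1/2$ they are not injective on $\cD_s^\nu$.
\end{enumerate}
\end{theorem}

Thus the transform is invertible exactly when $s\ge1/2$, and it is a locally bi-Lipschitz bijection exactly when $s>1/2$. At the endpoint, $r$ need not be continuous, and $1-|r|^2$ need not be bounded below on any interval. We do not describe the range for $0<s<1/2$.

The threshold for injectivity can be located much more precisely. Let $L^2_\omega$ be the space of real $u$ with $\int\omega(|x|)u^2\,dx<\infty$.

\begin{theorem}\label{t:weight}
Let $\omega:[0,\infty)\to(0,\infty)$ be continuous and concave. If
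\begin{equation}\label{div}
\int_1^\infty\frac{\omega(x)}{x^2}\,dx=\infty,
\end{equation}
then $\cS_\pm$ are injective on $L^2_\omega\times[0,\infty)$. Otherwise there are two different generic potentials, and also two different exceptional potentials, that have Riccati representations in this set and the same scattering matrix.
\end{theorem}

For example, a weight behaving like $x/(\log x)^\beta$ gives uniqueness if and only if $\beta\le1$.

Finally, we remove the hypothesis that there are no bound states. Let $\cQ_s$ be the set of real $q\in H^{-1}(\R)$ that agree outside some compact interval with $u'+u^2$ for some $u\in L^{2,s}$. Such a potential has finitely many negative eigenvalues $-\kappa_j^2$. At $z=i\kappa_j$ the Jost solutions $f_\pm(x,z)$ are proportional, and we put $\gamma_j=|f_-/f_+|$.

\begin{theorem}\label{t:bound}
Let $s\ge1/2$ and $N\ge0$. The map $q\mapsto(r_+,(\kappa_j),(\gamma_j))$ is a bijection from the set of $q\in\cQ_s$ with $N$ negative eigenvalues onto
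\[
(\cR^0_s\cup\cR^1_s)\times\{0<\kappa_1<\dots<\kappa_N\}\times(0,\infty)^N .
\]
\end{theorem}

The class $\cQ_{1/2}$ contains every $q$ with $\int(1+|x|)|q|<\infty$. Indeed, near $+\infty$ the zero-energy Jost solution of such a potential has logarithmic derivative $O(\int_x^\infty|q|)$, which is integrable and $O(1/x)$. No $\cQ_s$ with $s>1/2$ has this property, as the tail $q=(x\log x)^{-2}$ shows.

Apart from \cite{HMP}, the results closest to Theorem~\ref{t:main}(i) concern half-line problems and derive from the strong Szeg\H o theorem of Ibragimov and Golinskii (see \cite[Chapter~6]{Simon}). Denisov \cite{Den} gave a version for Krein systems, and Ryckman \cite{Ry} one for Jacobi matrices with finitely many eigenvalues. Golinskii, Kheifets, Peherstorfer, and Yuditskii \cite{GKPY} used Hankel operators to characterize the scattering functions of the corresponding class of CMV matrices. We follow them in using the Hilbert--Schmidt property of these operators. On the line one must also control the interaction of the two half-lines and the zero of the transmission coefficient at $k=0$. For this we compare the two Hankel operators of a unitary symbol, a device taken from \cite{Peller}, and use the lifting of unimodular $H^{1/2}$ functions, as in \cite{BN}.

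For $s=0$ and $\alpha=0$, the transform was studied in \cite{SW,Den,BG,Chen}. On the line it is known to be continuous and not injective \cite{BG}, and its range is known \cite{Chen}. Non-uniqueness for Schr\"odinger potentials with inverse-square tails was discovered by Abraham, DeFacio, and Moses \cite{ADM} and analyzed by Aktosun and Newton \cite{AN}. Our examples are of their type, so the new part of Theorem~\ref{t:weight} is the sufficiency of \eqref{div}. Volberg and Yuditskii \cite{VY} gave uniqueness criteria for Jacobi matrices in terms of the scattering data. Logarithmic bounds like the one we derive from \eqref{div} were used by Damanik and Killip \cite{DK} to exclude singular spectrum.

Section~\ref{s:pre} sets up scattering theory for $u\in L^2$. Sections~\ref{s:dir} and~\ref{s:inv} treat the direct and inverse problems, and Section~\ref{s:proof} contains the proofs of Theorems~\ref{t:main} and~\ref{t:weight}. Bound states are added in Section~\ref{s:bound}. The facts about $H^{1/2}$ that we need are proved in the appendix.

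\section{Schr\"odinger Scattering and the ZS--AKNS System}\label{s:pre}

Throughout, $\|\cdot\|$ is the $L^2$ norm or the operator norm, and $|\cdot|$ is the Hilbert--Schmidt norm of a matrix. We write $\cH^p_\pm$ for the Hardy spaces of $\C_\pm$ and $\Pi_\pm$ for the projections onto $\cH^2_\pm$. Thus $g\in\cH^2_+$ means that $\check g=0$ on $\R^+$. A superscript $X$ marks objects attached to the truncated pair $(u\one_{[-X,X]},\alpha)$. The reflection $x\mapsto-x$ replaces $u$ by $u^\#(x)=-u(-x)$ and exchanges $r_+$ and $r_-$, so it suffices to study $\cS_+$.

Let $y^{[1]}=y'-uy$. Away from $x=0$, the substitution $y=\psi_1+\psi_2$, $y^{[1]}=iz(\psi_1-\psi_2)$ turns the equation $-y''+qy=z^2y$ into the ZS--AKNS system
\begin{equation}\label{zs}
\psi_1'=iz\psi_1+u\psi_2,\qquad \psi_2'=-iz\psi_2+u\psi_1 .
\end{equation}
At $x=0$ the function $y$ is continuous and $y^{[1]}$ jumps by $\alpha y(0)$. For $z\in\C_+$, the Jost solution $f_+$ corresponds on $\R^+$ to $\psi=e^{izx}m$, where
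\begin{equation}\label{volt}
m_1(x)=1-\int_x^\infty um_2\,d\xi,\qquad m_2(x)=-\int_x^\infty e^{2iz(\xi-x)}u\,m_1\,d\xi .
\end{equation}
Eliminating $m_2$ gives $m_1=1+Vm_1$. By Young's inequality, the norm of $V$ on $L^\infty(X,\infty)$ is at most $\|u\|^2_{L^2(X,\infty)}/(2\im z)$. Hence $f_+(x,z)$ exists for every $u\in L^2$, is analytic in $z$, and depends continuously on $(u,\alpha)$. It is the only solution with $e^{-izx}f_+\to1$ as $x\to+\infty$, and $f_+(0,i\kappa)\to1$ as $\kappa\to\infty$. We define $f_-$ by reflection and set
\[
t(z)=2iz/W,\qquad W=f_+^{[1]}f_--f_+f_-^{[1]} .
\]

Suppose for the moment that $u$ has compact support. Then real $z=k$ are allowed, and Gronwall's inequality gives
\begin{equation}\label{gron}
|m_1|+|m_2|\le e^{\Lambda}\quad(x\ge0,\ \im z\ge0),\qquad \Lambda:=\|u\|_{L^1(\R^+)}.
\end{equation}
The reflection coefficients and the scattering matrix are defined by
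\begin{equation}\label{rel}
tf_\mp=\overline{f_\pm}+r_\pm f_\pm,\qquad S=\begin{pmatrix}t&r_+\\ r_-&t\end{pmatrix}.
\end{equation}
We will use the following standard facts; see \cite{DT,FHMP,HMP2} and \cite[\S\S2--3]{HMP}.

(a) The matrix $S$ is unitary, so $r_-=-\overline{r_+}\,t/\bar t$ and $\det S=t/\bar t$. Moreover $S(-k)=\overline{S(k)}$, $S-I\in H^1$, and
\begin{equation}\label{lam}
t=\Bigl(\frac{k}{k+i}\Bigr)^\nu e^\lambda
\end{equation}
with $\lambda\in H^1\cap\cH^2_+$. If $\nu=1$, then $r_\pm(0)=-1$.

(b) If $m$ solves \eqref{volt} on the whole line, then
\[
\frac1{t(z)}=m_1(-\infty)+\frac{i\alpha}{2z}f_+(0,z)f_-(0,z).
\]

(c) Cut $u$ at a point $x_0$, and assign $\alpha\delta_0$ to a piece containing the origin. Let the indices $1$ and $2$ refer to the left and right pieces. With $D=1-r_{+,1}r_{-,2}$, multiplication of transfer matrices gives
\[
t=\frac{t_1t_2}{D},\qquad r_+=r_{+,2}+\frac{t_2^2\,r_{+,1}}{D},\qquad r_-=r_{-,1}+\frac{t_1^2\,r_{-,2}}{D}.
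\]

(d) In the same situation, $e^{2ikx_0}r_{+,1}$ and $e^{-2ikx_0}r_{-,2}$ are Cayley transforms of Weyl functions and lie in the unit ball of $\cH^\infty_+$.

We write $\Sigma=(S-I)^\vee$. For $\alpha=0$ the next lemma is essentially known \cite{Den,BG}.

\begin{lemma}\label{l:L2}
The map $(u,\alpha)\mapsto S-I$ extends to a continuous map from $L^2\times[0,\infty)$ to $L^2$, and
\begin{align}
\|\Sigma\|^2&=2(\alpha+\|u\|^2),\label{planch}\\
\|\Sigma-\Sigma^X\|^2&\le C\int_{|x|>X}u^2\,dx.\label{trunc}
\end{align}
The extended matrix $S$ is unitary, $|r_\pm|<1$ a.e., and \textup{(c)} and \textup{(d)} remain true. The entry $t$ is the boundary value of $t(z)$ and is an outer function.
\end{lemma}

\begin{proof}
Let $u$ have compact support. By (b) and the Neumann series for $m_1$, as $\kappa\to\infty$,
\[
\frac1{t(i\kappa)}=1+\iint_{\xi<\xi'}u(\xi)u(\xi')e^{-2\kappa(\xi'-\xi)}\,d\xi\,d\xi'+\frac{\alpha+o(1)}{2\kappa}
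=1+\frac{\|u\|^2+\alpha+o(1)}{2\kappa}.
\]
Unitarity gives $|S-I|^2=4\re(1-t)$. The Poisson formula and monotone convergence then yield
\[
\|\Sigma\|^2=\frac4\pi\int\re(1-t)\,dk=4\lim_{\kappa\to\infty}\kappa\,(1-t(i\kappa)),
\]
which is \eqref{planch}. In (c) we have $|S-S_1|\le C|S_2-I|$ pointwise. This follows from the formulas when $|S_2-I|\le1/2$, and from unitarity otherwise. Likewise $|S-S_2|\le C|S_1-I|$. Removing the two tails in turn and applying \eqref{planch} to each gives \eqref{trunc}.

For any $u\in L^2$, the family $\Sigma^X$ is therefore Cauchy. Its limit defines $S$, and \eqref{planch} and \eqref{trunc} persist. Let $(u_n,\alpha_n)\to(u,\alpha)$. For fixed $X$ we have $S_n^X\to S^X$ pointwise for $k\neq0$, and $\|\Sigma_n^X\|\to\|\Sigma^X\|$ by \eqref{planch}. Hence $\Sigma^X_n\to\Sigma^X$ in $L^2$, and \eqref{trunc} gives continuity.

Since $t^X-1\to t-1$ in $\cH^2_+$, the function $t$ is the boundary value of $t(z)$ and is nonzero a.e. Thus $|r_\pm|<1$ a.e., and (c) and (d) pass to the limit. Finally, cut $u$ at $\pm X$. By (c) and (d),
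\[
t\,(1-g_1)(1-g_2)=t_Lt^Xt_R,
\]
where $t_L,t_R$ belong to the tails and $g_1,g_2$ lie in the unit ball of $\cH^\infty_+$. The functions $1-g_j$ and $t^X$ are outer. So the inner factor $\theta$ of $t$ satisfies $|\theta(i)|\ge|t_L(i)t_R(i)|$. The right side tends to $1$ as $X\to\infty$ by \eqref{planch}, so $\theta$ is constant.
\end{proof}

Let $F$ and $F^\#$ be the restrictions of $\check r_+$ and $\check r_-$ to $\R^+$; they are real. For $x\ge0$ put $F_x=F(x+\cdot)$, and let $\Gamma_x$ be the operator on $L^2(\R^+)$ with kernel $F(x+\zeta+\xi)$.

\begin{lemma}\label{l:GLM}
Let $u$ have compact support, and let $x\ge0$. Then $\|\Gamma_x\|\le\tanh\Lambda$ and
\begin{gather}
m_1\pm m_2=1+\int_0^\infty B_\pm(\zeta)e^{2iz\zeta}\,d\zeta,\qquad B_\pm=\mp(I\pm\Gamma_x)^{-1}F_x,\label{B}\\
u(x)=F(x)+\langle\Gamma_x(I-\Gamma_x^2)^{-1}F_x,F_x\rangle\quad\text{a.e.},\label{uF}\\
\int_x^\infty u^2\,d\xi=\langle(I-\Gamma_x^2)^{-1}F_x,F_x\rangle.\label{etaF}
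\end{gather}
\end{lemma}

\begin{proof}
Suppose first that $\alpha=0$ and $u=0$ on $\R^-$. Then $m(0)=(1/t,\,r_-/t)$, so \eqref{gron} gives $|r_\pm|\le\tanh\Lambda$, and the bound on $\Gamma_x$ follows. In general, cut at $0$ and put $\alpha\delta_0$ into the left piece. By (c), (d), and the bound just proved, $r_+-r_{+,2}\in\cH^2_+$. So $F$ depends only on $u\one_{\R^+}$, and it suffices to treat the first case.

Let $u\in C_0^\infty(0,X)$. The potentials $\pm u'+u^2$ have Jost solutions $e^{izx}(m_1\pm m_2)$ and reflection coefficients $\pm r_+$. Their Marchenko equations \cite{DT} are \eqref{B}, and $B_\pm(0)=\int_x^\infty(\pm u'+u^2)$. Evaluating these equations at $\zeta=0$, we get
\[
\mp u(x)+\int_x^\infty u^2\,d\xi=\mp F(x)+\langle(I\pm\Gamma_x)^{-1}F_x,F_x\rangle .
\]
The difference and the sum of these two identities are \eqref{uF} and \eqref{etaF}. In particular, $F=0$ on $(X,\infty)$. Now approximate $u\in L^2(0,X)$ by such functions. The kernels $F$ converge in $L^2(0,X)$ by Lemma~\ref{l:L2}, so the operators $\Gamma_x$ converge in norm, uniformly in $x$. All three formulas pass to the limit.
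\end{proof}

By \eqref{etaF} and Lemma~\ref{l:L2}, every $u\in L^2$ satisfies
\begin{equation}\label{tail}
\|F_x\|^2\le\int_x^\infty u^2\,d\xi,\qquad \|F^\#_x\|^2\le\int_{-\infty}^{-x}u^2\,d\xi\qquad(x\ge0).
\end{equation}

\section{The Direct Problem}\label{s:dir}

On $\R^+$ the only nonzero entries of $\Sigma$ are $F$ and $F^\#$. Hence
\begin{equation}\label{E}
E:=\int_0^\infty x|\Sigma|^2\,dx=\int_0^\infty\bigl(\|F_x\|^2+\|F_x^\#\|^2\bigr)dx\le\int_\R|x|u^2\,dx .
\end{equation}
By Lemma~\ref{l:L2}, \eqref{tail}, and the generalized dominated convergence theorem, $E$ is continuous on $L^{2,1/2}\times[0,\infty)$. The following identity controls the other half of $\Sigma$.

\begin{proposition}\label{p:index}
If $(u,\alpha)\in\cD^\nu_{1/2}$, then $\int_{-\infty}^0|x||\Sigma|^2\,dx=E+\nu$.
\end{proposition}

\begin{proof}
Call the integral $E'$, and assume for now that it is finite. On $\cH^2_+\otimes\C^2$ consider $T=\Pi_+S$, $A=\Pi_-S$, and $A'=\Pi_-S^*$. The squared Hilbert--Schmidt norms of $A$ and $A'$ are $E$ and $E'$. Unitarity of $S$ gives
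\[
T^*T=I-A^*A,\qquad TT^*=I-A'^*A'.
\]
These two operators have the same nonzero eigenvalues, with multiplicity. So $E'-E=\dim\ker T^*-\dim\ker T$. If $Tg=0$, then $\|g\|=\|Ag\|\le\|(r_+g_2,r_-g_1)\|$, which forces $g=0$ because $|r_\pm|<1$ a.e. Thus
\begin{equation}\label{ind}
E'-E=\dim\ker T^* .
\end{equation}

If $u$ has compact support, then $S$ is continuous on $\R\cup\{\infty\}$. By the Gohberg--Krein index theorem \cite{GK}, the number \eqref{ind} is the winding number of $\det S=(\frac{k-i}{k+i})^\nu e^{2i\im\lambda}$, which is $\nu$. For general $u$, truncation and Fatou's lemma give $E'\le E+\nu$. In particular \eqref{ind} holds, and it remains only to show that $\ker T^*\ne\{0\}$ when $\alpha>0$.

For the truncated pair, with $f_\pm$ evaluated at $x=0$, set
\[
\phi^X=\frac tk\binom{f_-}{f_+},\qquad g=tf_+f_- .
\]
By \eqref{gron} and \eqref{lam}, $\phi^X\in\cH_+^2$ and $g\in\cH^\infty_+$. Unitarity and \eqref{rel} give
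\[
(S^X)^*\phi^X=\frac{\bar t}k\binom{\overline{f_+}}{\overline{f_-}}\in\cH^2_-,\qquad |\phi^X|^2=\frac{2\re g}{k^2}.
\]
Since $f_\pm(0,0)>0$, it follows from (b) that $g(i\kappa)/\kappa\to2/\alpha$ as $\kappa\downarrow0$. By the Poisson formula and monotone convergence, $\|\phi^X\|^2=4\pi/\alpha$, independently of $X$.

Let $\phi\in\cH^2_+$ be a weak limit point of $\phi^X$ as $X\to\infty$. The matrices $S^X$ converge to $S$ boundedly in measure, so $S^*\phi\in\cH^2_-$, that is, $T^*\phi=0$. In $\C_+$ we have $z\phi(z)=t(z)(f_-(0,z),f_+(0,z))^T$, which tends to $(1,1)^T$ as $z\to i\infty$. Hence $\phi\ne0$.
\end{proof}

The exponents below $1/2$ now follow by nonlinear interpolation. Put
\[
K_X(g)=\int_\R\min(|x|,X)\,|g(x)|^2\,dx .
\]

\begin{proposition}\label{p:direct}
For $0\le s\le1/2$ the map $(u,\alpha)\mapsto S-I$ is continuous from $\cD^\nu_s$ to $H^s$, and $\|S-I\|_{H^s}^2\le C(\|u\|^2_{L^{2,s}}+\alpha+\nu)$.
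\end{proposition}

\begin{proof}
The case $s=0$ is Lemma~\ref{l:L2}. For $s=1/2$, Proposition~\ref{p:index} and \eqref{planch} give
\[
\|S-I\|^2_{H^{1/2}}=2(\alpha+\|u\|^2)+2E+\nu .
\]
This proves the bound and shows that the norm is continuous on $\cD^\nu_{1/2}$. Convergence in $L^2$ together with convergence of the $H^{1/2}$ norms implies convergence in $H^{1/2}$.

Let $0<s<1/2$. By Proposition~\ref{p:index}, \eqref{E}, and \eqref{trunc},
\[
K_X(\Sigma)\le2\int|x||\Sigma^X|^2\,dx+2X\|\Sigma-\Sigma^X\|^2\le2\nu+CK_X(u).
\]
The measure $d\mu=2s(1-2s)(1+X)^{2s-2}dX$ on $\R^+$ has mass $2s$, and
\[
\|g\|_{L^{2,s}}^2=\|g\|^2+\int K_X(g)\,d\mu(X).
\]
Integrating in $X$ gives the bound. If $(u_n,\alpha_n)\to(u,\alpha)$ in $\cD_s^\nu$, then $K_X(\Sigma_n-\Sigma)\to0$ for each $X$, and
\[
K_X(\Sigma_n-\Sigma)\le C\bigl(1+K_X(u)+K_X(u_n-u)\bigr).
\]
The last term tends to $0$ in $L^1(\mu)$, so continuity follows by dominated convergence.
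\end{proof}

\begin{remark}
If $u\in L^1\cap L^2$, Lemma~\ref{l:GLM} shows that \eqref{tail} can be reversed up to the factor $\cosh^2\|u\|_{L^1}$. For such $u$ and $0\le s\le1/2$, it follows that $u\in L^{2,s}$ if and only if both $r_+$ and $r_-$ lie in $H^s$.
\end{remark}

\begin{proposition}\label{p:into}
The map $\cS_+$ is continuous from $\cD^\nu_{1/2}$ to $\cR^\nu_{1/2}$. On $\cD^\nu_{1/2}$, formula \eqref{lam} holds with $\lambda\in H^{1/2}\cap\cH^2_+$.
\end{proposition}

\begin{proof}
Let $(u_n,\alpha_n)\to(u,\alpha)$ in $\cD^\nu_{1/2}$, with $u_n$ compactly supported. By Proposition~\ref{p:direct} and Lemma~\ref{a:lip}, the functions
\[
U_n=e^{2i\im\lambda_n}=\Bigl(\frac{k+i}{k-i}\Bigr)^\nu\det S_n
\]
converge in $1+H^{1/2}$, and $U_n\overline{U_j}-1\to0$ in $H^{1/2}$ as $n,j\to\infty$. By Lemma~\ref{a:lift}, $\im\lambda_n$ is a Cauchy sequence in $H^{1/2}$. So is $\re\lambda_n$, which is its Hilbert transform up to sign. The limit $\lambda$ of $\lambda_n$ satisfies \eqref{lam}. Writing $r_n$ and $r$ for the right reflection coefficients, we obtain $\ell_{r_n}=2\re\lambda_n\to2\re\lambda=\ell_r$ in $H^{1/2}$.

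Let $\nu=1$. The function $\rho_n(y)=(P_yr_n)(0)$ is real and continuous, and $\rho_n(0+)=-1$. Apply Lemma~\ref{a:osc} to the convergent sequence $(r_n,t_n-1)$. Since $|r_n|^2+|t_n|^2=1$ on $\R$, we find that $\rho_n(y)^2+|t_n(iy)|^2\to1$ as $y\downarrow0$, uniformly in $n$. By \eqref{growth}, $|t_n(iy)|\le ye^{|\lambda_n(iy)|}\le Cy^{3/4}$. So $|\rho_n(y)|\to1$ uniformly in $n$, and by continuity $\rho_n(y)\to-1$ uniformly in $n$. Thus $(P_yr)(0)\to-1$, and $r\in\cR^1_{1/2}$.

We have proved convergence in $\cR^\nu_{1/2}$ along every convergent sequence from a dense subset. A diagonal argument gives continuity.
\end{proof}

\section{The Inverse Problem}\label{s:inv}

Given $r\in\cR^\nu_{1/2}$, let $\lambda\in H^{1/2}\cap\cH_+^2$ be determined by $2\re\lambda=\ell_r$. Define $t$ by \eqref{lam}, and set
\[
r_+=r,\qquad r_-=-\bar r\,\Bigl(\frac{k-i}{k+i}\Bigr)^\nu e^{2i\im\lambda}.
\]
Then define $S$, $\Sigma$, $F$, and $F^\#$ as before. If $r=\cS_+(u,\alpha)$ with $(u,\alpha)\in\cD^\nu_{1/2}$, these are the scattering data of $(u,\alpha)$, by Proposition~\ref{p:into}.

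\begin{lemma}\label{l:dense}
On $\cR^\nu_{1/2}$, the map $r\mapsto r_-$ is continuous into $H^{1/2}$ and the map $r\mapsto t-1$ is continuous into $L^2$. The set $\cR^\nu_1$ is dense in $\cR^\nu_{1/2}$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{a:lip}. The function $\log t=\lambda+\nu\log\frac k{k+i}$ lies in $\cH^2_+$ and has nonpositive real part. The exponential is $1$-Lipschitz on the left half-plane, which gives the second claim. Also $|t|\le1$ in $\C_+$, so by \eqref{growth} the derivative
\[
t'(z)=t(z)\lambda'(z)+i\nu(z+i)^{-2}e^{\lambda(z)}
\]
belongs to $L^2(\C_+)$. Hence $t-1\in H^{1/2}$.

For $0<y\le1$ put
\[
\lambda_y=P_y\lambda,\qquad t_y=\Bigl(\frac k{k+i}\Bigr)^\nu e^{\lambda_y},\qquad N_y=|P_yr|^2+|t_y|^2 .
\]
Then
\[
t_y-P_yt=\frac{\nu y\,e^{\lambda_y}}{(k+i)(k+i+iy)},
\]
which is $O(y^{1/4})$ in $H^1$ by \eqref{growth}. Since $|r|^2+|t|^2=1$, Lemmas~\ref{a:osc} and~\ref{a:lip} show that $N_y-1\to0$ uniformly and in $H^{1/2}$ as $y\downarrow0$. For small $y$, set $r_y=N_y^{-1/2}P_yr$. Then $1-|r_y|^2=|t_y|^2/N_y$, so
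\[
\ell_{r_y}=2\re\lambda_y-\log N_y .
\]
Both $r_y$ and $\ell_{r_y}$ lie in $H^1$, and by Lemma~\ref{a:lip} they converge in $H^{1/2}$ to $r$ and $\ell_r$. Clearly $r_y(-k)=\overline{r_y(k)}$. If $\nu=1$, then $t_y(0)=0$, so $r_y(0)$ is the sign of $(P_yr)(0)$. This is $-1$ for small $y$.
\end{proof}

Let $\Omega$ be the set of real $F\in L^{2,1/2}(\R^+)$ with $\|\Gamma_0\|<1$. It is open, because the squared Hilbert--Schmidt norm of $\Gamma_x$ is $\int_x^\infty(\xi-x)F^2\,d\xi$. Note that $\|\Gamma_x\|\le\|\Gamma_0\|$. For $F\in\Omega$, let $\cM(F)$ be the right side of \eqref{uF}.

\begin{lemma}\label{l:M}
The map $\cM:\Omega\to L^{2,1/2}(\R^+)$ is locally bi-Lipschitz.
\end{lemma}

\begin{proof}
Take $F,\tilde F$ in a small ball in $\Omega$, and put
\[
G=F-\tilde F,\qquad e(x)=\int_x^\infty(1+\xi)G^2\,d\xi,\qquad p(x)=\|F_x\|+\|\tilde F_x\| .
\]
Then
\[
\int_0^\infty p^2\le C,\quad (1+x)p^2\le C,\quad (1+x)\|G_x\|^2\le e(x),\quad \|\Gamma_x-\tilde\Gamma_x\|^2\le e(x).
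\]
The first two bounds show that $\cM(F)-F=O(p^2)$ lies in $L^{2,1/2}$. By the resolvent identity, the function $R=\cM(F)-\cM(\tilde F)-G$ satisfies $|R|\le C(p\|G_x\|+p^2\|\Gamma_x-\tilde\Gamma_x\|)$. Therefore
\[
(1+x)R(x)^2\le Cp(x)^2e(x).
\]
Integration over $\R^+$ gives the upper Lipschitz bound. Integration over $(x,\infty)$ gives
\[
e(x)\le2\|\cM(F)-\cM(\tilde F)\|^2_{L^{2,1/2}}+C\int_x^\infty p^2e\,d\xi,
\]
and Gronwall's inequality yields the lower bound.
\end{proof}

If $r\in\cR^\nu_{1/2}$, then $F\in\Omega$. Indeed, $\Gamma_0$ is compact, so it attains its norm. Up to unitary factors it is the operator $g\mapsto\Pi_-(rg)$ on $\cH^2_+$, and $\|rg\|<\|g\|$ for $g\ne0$. In the same way $F^\#\in\Omega$. We may therefore define $\cT(r)=(u,\alpha)$ by
\[
u|_{\R^+}=\cM(F),\qquad u^\#|_{\R^+}=\cM(F^\#),\qquad \alpha=\tfrac12\|\Sigma\|^2-\|u\|^2 .
\]

\begin{proposition}\label{p:inverse}
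The map $\cT:\cR^\nu_{1/2}\to L^{2,1/2}\times\R$ is continuous, and $\cT\circ\cS_+$ is the identity on $\cD^\nu_{1/2}$.
\end{proposition}

\begin{proof}
Continuity follows from Lemmas~\ref{l:dense} and~\ref{l:M}. The identity holds for compactly supported $u$ by \eqref{uF} and \eqref{planch}. It extends to $\cD^\nu_{1/2}$ by Proposition~\ref{p:into}.
\end{proof}

For weaker weights this argument is unavailable, since $\Gamma_0$ need not be Hilbert--Schmidt. We compare truncations instead.

\begin{proposition}\label{p:unique}
Let $(u,\alpha)$ and $(\tilde u,\tilde\alpha)$ in $L^2\times[0,\infty)$ have the same coefficient $r_+$. Put $w=|u|+|\tilde u|$, $\Lambda(X)=\int_{-X}^Xw$, and $\eta(X)=\int_{|x|>X}w^2$. If
\[
\liminf_{X\to\infty}e^{6\Lambda(X)}\eta(X)=0,
\]
then the two pairs are equal.
\end{proposition}

\begin{proof}
By \eqref{trunc}, $\|r^X_+-\tilde r^X_+\|\le C\eta(X)^{1/2}$. Fix $x\ge0$ and apply \eqref{B} to both truncated pairs. Omitting the superscript $X$, we get
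\[
B_\pm-\tilde B_\pm=\mp(I\pm\Gamma_x)^{-1}\bigl[F_x-\tilde F_x+(\Gamma_x-\tilde\Gamma_x)\tilde B_\pm\bigr].
\]
The bracket is the restriction to $\R^+$ of $\check g$, where
\[
g=(r_+-\tilde r_+)e^{2ikx}(\tilde m_1\pm\tilde m_2).
\]
By \eqref{gron}, its norm is at most $Ce^{\Lambda(X)}\eta(X)^{1/2}$. By Lemma~\ref{l:GLM}, $\|(I\pm\Gamma_x)^{-1}\|\le e^{2\Lambda(X)}$. Evaluating \eqref{B} at $z=i$, we obtain
\[
|m^X(x,i)-\tilde m^X(x,i)|\le Ce^{3\Lambda(X)}\eta(X)^{1/2}.
\]
Letting $X\to\infty$ along a suitable sequence shows that $m(x,i)=\tilde m(x,i)$ for all $x\ge0$. This vector never vanishes, so \eqref{zs} gives $u=\tilde u$ on $\R^+$.

The function $t$ is outer and $t-1\in L^2$, so $r_+$ determines $t$ and then $r_-$. By reflection, $u=\tilde u$ on $\R^-$. Finally, $\alpha=\tilde\alpha$ by \eqref{planch}.
\end{proof}

\section{Proof of the Main Theorems}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:weight}]
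With $\mu=-\omega''$ and some $c\ge0$, we have
\[
\omega(x)=\omega(0)+cx+\int_0^\infty\min(x,X)\,d\mu(X).
\]
Assume \eqref{div}, and let $w\in L^2_\omega$. If $c>0$, then $K_X(w)$ is bounded. If $c=0$, then \eqref{div} means that $\int_1^\infty\log X\,d\mu=\infty$, whereas $\int K_X(w)\,d\mu<\infty$. In either case $K_X(w)=o(\log X)$ along a sequence $X\to\infty$. Along this sequence,
\[
\eta(X)\le\frac{K_X(w)}X,\qquad \Lambda(X)^2\le2\log(1+X)\bigl(\|w\|^2+K_X(w)\bigr)=o(\log^2X),
\]
by the Cauchy--Schwarz inequality. Hence $e^{6\Lambda(X)}\eta(X)\le X^{-1+o(1)}$, and Proposition~\ref{p:unique} gives injectivity.

Now suppose that \eqref{div} fails. For $j=1,2$, take
\[
u=-\frac j{1+x}\one_{\R^+}\in L^2_\omega,\qquad \alpha=j-1,\qquad q=\frac{j(j+1)}{(1+x)^2}\one_{\R^+}-\delta_0 .
\]
The function $y=\exp\int_0^xu$ satisfies $\int_{\R^\pm}y^{-2}=\infty$, so $(u,\alpha)$ is the Riccati representation of $q$. For $x\ge0$, the function $e^{-izx}f_+$ equals
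\[
1+\frac i{z(1+x)}\quad(j=1),\qquad 1+\frac{3i}{z(1+x)}-\frac3{z^2(1+x)^2}\quad(j=2).
\]
For $x\le0$ we have $tf_+=e^{izx}+r_-e^{-izx}$. The matching condition $f_+'(0-)=f_+'(0+)+f_+(0)$ gives
\begin{align*}
\frac1t&=1+\frac i{2k},& \frac{r_-}t&=\frac i{2k}&&(j=1),\\
\frac1t&=1+\frac{5i}{2k}-\frac3{k^2}-\frac{3i}{2k^3},& \frac{r_-}t&=\frac i{2k}+\frac{3i}{2k^3}&&(j=2).
\end{align*}
In both cases $r_-/t$ is purely imaginary, so $r_+=-t\,\overline{r_-/t}=r_-$. Thus the different potentials $q(x)$ and $q(-x)$ have the same scattering matrix. They are exceptional for $j=1$ and generic for $j=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part (iii) is contained in Proposition~\ref{p:direct}. Part (iv) is Theorem~\ref{t:weight} with $\omega=(1+x)^{2s}$.

\emph{Part} (i). By Propositions~\ref{p:into} and~\ref{p:inverse}, it remains only to prove surjectivity. Let $r\in\cR^\nu_{1/2}$. By Lemma~\ref{l:dense}, there are $r_n\in\cR^\nu_1$ converging to $r$. By \eqref{known}, $r_n=\cS_+(u_n,\alpha_n)$ with $(u_n,\alpha_n)\in\cD^\nu_1$. Then
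\[
(u_n,\alpha_n)=\cT(r_n)\to\cT(r)=:(u,\alpha).
\]
So $\alpha\ge0$, and Lemma~\ref{l:L2} gives $\cS_+(u,\alpha)=r$. The sets $\cR^0_{1/2}$ and $\cR^1_{1/2}$ are disjoint, because $\log(1+k^{-2})\notin H^{1/2}$. Hence $(u,\alpha)\in\cD^\nu_{1/2}$ by Proposition~\ref{p:into}.

\emph{Part} (ii). Suppose that $\cS_+$ is Lipschitz near a pair $(u_0,\alpha)$. By density we may assume that $u_0$ is supported in $[-X,X]$ with $X\ge1$. Denote the scattering data of this pair by $t_0,r_{\pm,0}$. Let $\varphi=\one_{[-2,-1]}$, and for $n>X^2$ put
\[
w_n(x)=\frac\varepsilon n\varphi\Bigl(\frac xn\Bigr)\cos2x,\qquad h_n(x)=\frac{\cos2x}x\one_{[X,\sqrt n]}(x).
\]
Then $\|w_n\|^2_{L^{2,1/2}}\le3\varepsilon^2$ and $\|h_n\|^2_{L^{2,1/2}}\le C\log n$. Fix $\varepsilon>0$ so small that the pairs $(u_0+w_n,\alpha)$ lie in an open set on which the Lipschitz bound holds. Let $r_n=\cS_+(u_0+w_n,\alpha)$ and $\hat h_n(k)=\int h_ne^{2ikx}\,dx$.

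Up to errors $O(\theta^2)$, the pair $(\theta h_n,0)$ has $t=1$, $r_+=\theta\overline{\hat h_n}$, and $r_-=-\theta\hat h_n$. So (c) gives, for each $k\neq0$,
\[
\frac d{d\theta}\Big|_{\theta=0}\cS_+(u_0+w_n+\theta h_n,\alpha)=\overline{\hat h_n}-r_n^2\hat h_n .
\]
The Lipschitz bound and Fatou's lemma now imply
\begin{equation}\label{mult}
[\,r_n^2\hat h_n\,]\le C\sqrt{\log n},
\end{equation}
where $[\,\cdot\,]$ is the seminorm \eqref{semi}.

We examine both factors at $k=1+\xi/n$, with $\xi$ fixed. First,
\[
\hat h_n(1+\xi/n)=\int_X^{\sqrt n}\frac{1+e^{4ix}}{2x}\,e^{2i\xi x/n}\,dx=\tfrac14\log n+O(1).
\]
Next, write \eqref{zs} for the potential $w_n$ in terms of $e^{-ikx}\psi_1$, $e^{ikx}\psi_2$, and $\sigma=x/n$. Its coefficients are
\[
\varepsilon\varphi(\sigma)\cos(2n\sigma)\,e^{\mp2i(n+\xi)\sigma}.
\]
They are uniformly bounded and converge weakly to $\frac\varepsilon2\varphi(\sigma)e^{\mp2i\xi\sigma}$. By the Arzel\`a--Ascoli theorem, the solutions converge. Thus $\cS_+(w_n,0)(1+\xi/n)\to\rho(\xi)$, where $\rho=\cS_+(\frac\varepsilon2\varphi,0)$ is continuous and nonconstant. By (c),
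\[
r_n(1+\xi/n)\to g(\xi):=r_{+,0}(1)+\frac{t_0(1)^2\rho(\xi)}{1-r_{-,0}(1)\rho(\xi)} .
\]
The function $g$ is continuous and nonconstant, hence so is $g^2$. The seminorm is invariant under affine changes of variable, so Fatou's lemma gives
\[
\liminf_{n\to\infty}\frac{[\,r_n^2\hat h_n\,]}{\log n}\ge\frac{[\,g^2\,]}4>0 .
\]
This contradicts \eqref{mult}.
\end{proof}

\begin{remark}
Lipschitz estimates do survive for the part of the data used in the reconstruction. By Lemma~\ref{l:M} and Proposition~\ref{p:inverse}, the map $(u,\alpha)\mapsto(F,F^\#,\|\Sigma\|^2)$ is locally bi-Lipschitz from $\cD^\nu_{1/2}$ onto its image in $L^{2,1/2}(\R^+)^2\times\R$.
\end{remark}

\section{Bound States}\label{s:bound}

We use the commutation method of Deift and Trubowitz \cite{DT}. The point to check is that it preserves $\cQ_s$.

Fix $s\ge1/2$, and let $q\in\cQ_s$ equal $u'+u^2$ for $|x|>X$. The quadratic form of $q$ is bounded below by a form with compact resolvent on a bounded interval. So the negative spectrum consists of finitely many eigenvalues. The Jost solution $f_+$ is defined for $x>X$ by \eqref{volt} and then continued as a solution; $f_-$ is defined likewise. Their asymptotics determine them, so they do not depend on the choice of $u$.

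If $t_2,r_{-,2}$ are the data of $(u\one_{(X,\infty)},0)$, then $t_2\psi(X)=(e^{izX},r_{-,2}e^{-izX})$. By (d), $f_+$ therefore has boundary values for a.e.\ real $k$, and the same holds for $f_-$. We define $r_\pm$ by \eqref{rel}. For potentials of the form \eqref{q}, this agrees with the earlier definition by (c).

\begin{lemma}\label{l:darboux}
Let $\kappa>0$, let $\phi>0$ solve $-\phi''+q\phi=-\kappa^2\phi$, and put $w=\phi'/\phi$. Then $\tilde q=q-2w'$ belongs to $\cQ_s$. As $x\to\pm\infty$, the function $p=w-u$ tends to $\mp\kappa$ if $\phi$ is a multiple of $f_\pm(\cdot,i\kappa)$, and to $\pm\kappa$ otherwise.
\end{lemma}

\begin{proof}
We work near $+\infty$, with $z=i\kappa$. If $\phi$ is a multiple of $f_+$, then
\[
p=-\kappa\,\frac{m_1-m_2}{m_1+m_2}\to-\kappa,\qquad |m_2(x)|\le C\int_x^\infty e^{-2\kappa(\xi-x)}|u(\xi)|\,d\xi .
\]
Otherwise $\phi=f_+\,(c_1+c_2\int^xf_+^{-2})$ with $c_2\ne0$, and so $p\to\kappa$. Then $g=(\kappa-p)/(\kappa+p)$ tends to $0$, and \eqref{zs} gives $g'=-2\kappa g+u(1-g^2)$. Convolution with $e^{-2\kappa|x|}$ preserves $L^{2,s}$. So in both cases $p^2-\kappa^2\in L^{2,s}$ near $+\infty$, and therefore
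\[
\tilde u:=-w+\frac{\kappa^2}p=-u+\frac{\kappa^2-p^2}p\in L^{2,s}
\]
there. From $q=w'+w^2-\kappa^2=u'+u^2$ we get $p'=\kappa^2-2pw+p^2$. It follows that $\tilde u'+\tilde u^2=-w'+w^2-\kappa^2=\tilde q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bound}]
Let $N=0$. On $(X,\infty)$, both $y_+$ and $\exp\int^xu$ are positive zero-energy solutions with $\int^\infty y^{-2}=\infty$. They must be proportional, since otherwise their ratio and its reciprocal would both tend to infinity. Thus $u_+=u$ near $+\infty$, and similarly $u_-=u$ near $-\infty$. So the nonnegative potentials in $\cQ_s$ are exactly those represented by $\cD^0_s\cup\cD^1_s$. The claim follows from Theorem~\ref{t:main}(i) and \eqref{known}.

For the inductive step, let $q\in\cQ_s$ have $N$ negative eigenvalues, all above $-\kappa^2$, and let $\gamma>0$. The solution $\phi=f_-(\cdot,i\kappa)+\gamma f_+(\cdot,i\kappa)$ is positive. By Lemma~\ref{l:darboux}, $\tilde q=q-2w'$ lies in $\cQ_s$. The map $f\mapsto f'-wf$ takes solutions for $q$ to solutions for $\tilde q$, and $p\to\pm\kappa$ at $\pm\infty$. Therefore
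\[
\tilde f_\pm=\pm\frac{f_\pm'-wf_\pm}{iz-\kappa},\qquad \tilde W=\frac{z-i\kappa}{z+i\kappa}\,W,\qquad \tilde r_+=-\frac{k+i\kappa}{k-i\kappa}\,r_+ .
\]
Thus $\tilde q$ has the eigenvalues of $q$, with the same $\gamma_j$, and the additional eigenvalue $-\kappa^2$. At $z=i\kappa$ we have $\tilde f_-=\gamma\tilde f_+=-\gamma W/(2\kappa\phi)$, so the new constant is $\gamma$. The factor multiplying $r_+$ is rational, unimodular, and equal to $1$ at $k=0$. Hence multiplication by it is a bijection of $\cR_s^\nu$.

Conversely, let $\tilde q\in\cQ_s$ have $N+1$ negative eigenvalues. Let $-\kappa^2$ be the lowest, with eigenfunction $\tilde\phi>0$. Lemma~\ref{l:darboux} applied to $\tilde\phi$ produces $q\in\cQ_s$ with $q+\kappa^2=w'+w^2$, where $w=\phi'/\phi$ and $\phi=1/\tilde\phi$. An eigenfunction of $q$ at or below $-\kappa^2$ would satisfy $f'=wf$, which is impossible because $\phi\notin L^2$. The solution $\phi$ is positive and grows at both ends, so it is a multiple of $f_-+\gamma f_+$ for a unique $\gamma>0$. Thus $\tilde q$ arises from exactly one triple $(q,\kappa,\gamma)$, and the induction is complete.
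\end{proof}

\appendix
\section{Nonlinear operations in $H^{1/2}(\R)$}

The facts below are known in various forms (compare \cite{BN}), and we include short proofs. Functions may be vector-valued. Put
\begin{equation}\label{semi}
[\,g\,]^2=\iint\frac{|g(k)-g(l)|^2}{|k-l|^2}\,dk\,dl .
\end{equation}
Then $\|g\|+[\,g\,]$ is an equivalent norm on $H^{1/2}$, and $[\,g\,]^2$ is a constant multiple of the Dirichlet integral of the Poisson extension of $g$. On the Fourier side, $P_y$ is multiplication by $e^{-2y|x|}$. The Cauchy--Schwarz inequality therefore gives $\|P_yg\|_\infty\le C\|g\|_{H^{1/2}}\sqrt{\log(2+1/y)}$. For $y>0$ we deduce
\begin{equation}\label{growth}
\exp\|P_yg\|_\infty\le C_g(1+y^{-1/4}),\qquad \|(P_yg)'\|\le C_g\,y^{-1/2},
\end{equation}
where $C_g$ depends only on a bound for $\|g\|_{H^{1/2}}$.

\begin{lemma}\label{a:lip}
Let $g_n\to g$ in $H^{1/2}$. Let $\Phi$ be Lipschitz on a set containing $0$ and the values of these functions, with $\Phi(0)=0$. Then $\Phi(g_n)\to\Phi(g)$ in $H^{1/2}$.
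\end{lemma}

\begin{proof}
Convergence in $L^2$ is clear. Every subsequence has a further subsequence along which the difference quotients of $\Phi(g_n)$ converge a.e. They are dominated by a constant times those of $g_n$, which converge in $L^2(\R^2)$. So they also converge in $L^2(\R^2)$.
\end{proof}

\begin{lemma}\label{a:osc}
The function $P_y|g|^2-|P_yg|^2$ is nonnegative, is unchanged when a constant is added to $g$, and is at most $[\,g\,]^2/(2\pi^2)$. As $y\downarrow0$ it tends to $0$, uniformly on $\R$ and uniformly for $g$ in compact subsets of $H^{1/2}$.
\end{lemma}

\begin{proof}
Let $\wp(k)=y/(\pi|k-z|^2)$, where $\im z=y$. The value of the function at $\re z$ is
\[
\frac12\iint|g(k)-g(l)|^2\wp(k)\wp(l)\,dk\,dl .
\]
Since $y|k-l|\le|k-z||l-z|$, we have $\wp(k)\wp(l)\le\pi^{-2}|k-l|^{-2}$, which gives the bound. The last claim is clear for Schwartz functions. It follows in general by approximation, because the square root of the expression is a seminorm in $g$.
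\end{proof}

\begin{lemma}\label{a:lift}
There are $\delta_0,C>0$ with the following property. If $\vartheta\in H^1$ is real and $\delta:=\|e^{i\vartheta}-1\|_{H^{1/2}}\le\delta_0$, then $\|\vartheta\|_{H^{1/2}}\le C\delta$.
\end{lemma}

\begin{proof}
The Poisson extension $U$ of $e^{i\vartheta}$ is continuous on $\overline{\C_+}\cup\{\infty\}$, with $U(\infty)=1$. By Lemma~\ref{a:osc}, $1-|U|^2\le C\delta^2$, so $|U|\ge1/2$ if $\delta_0$ is small. Let $\Theta$ be the continuous argument of $U$ that vanishes at infinity. Then $\Theta=\vartheta$ on $\R$, and
\[
\|\nabla\Theta\|_{L^2(\C_+)}\le2\|\nabla U\|_{L^2(\C_+)}\le C\delta .
\]
On the line $\im z=1$ we have $|U-1|\le C\delta\le1/2$. So $|\Theta|\le C|U-1|$ on that line, and $\|\Theta(\cdot+i)\|\le C\delta$. Hence the $H^1$ norm of $\Theta$ on the strip $0<\im z<1$ is at most $C\delta$, and the trace theorem completes the proof.
\end{proof}

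\begin{thebibliography}{99}

\bibitem{ADM} P. B. Abraham, B. DeFacio, and H. E. Moses, \emph{Two distinct local potentials with no bound states can have the same scattering operator: a nonuniqueness in inverse spectral transformations}, Phys. Rev. Lett. \textbf{46} (1981).

\bibitem{AN} T. Aktosun and R. G. Newton, \emph{Non-uniqueness in the one-dimensional inverse scattering problem}, Inverse Problems \textbf{1} (1985).

\bibitem{BG} R. Bessonov and P. Gubkin, \emph{Direct and inverse spectral continuity for Dirac operators}, arXiv:2505.00485.

\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Degree theory and BMO. Part I: Compact manifolds without boundaries}, Selecta Math. (N.S.) \textbf{1} (1995).

\bibitem{Chen} X. Chen, \emph{Failure of fixed-profile modified scattering and generalized modified scattering for the 1D defocusing cubic NLS}, arXiv:2608.02534.

\bibitem{DK} D. Damanik and R. Killip, \emph{Half-line Schr\"odinger operators with no bound states}, Acta Math. \textbf{193} (2004).

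\bibitem{DT} P. Deift and E. Trubowitz, \emph{Inverse scattering on the line}, Comm. Pure Appl. Math. \textbf{32} (1979).

\bibitem{Den} S. A. Denisov, \emph{Continuous analogs of polynomials orthogonal on the unit circle and Krein systems}, Int. Math. Res. Surv. (2006).

\bibitem{FHMP} C. Frayer, R. O. Hryniv, Ya. V. Mykytyuk, and P. A. Perry, \emph{Inverse scattering for Schr\"odinger operators with Miura potentials, I. Unique Riccati representatives and ZS--AKNS systems}, Inverse Problems \textbf{25} (2009); arXiv:0910.0636.

\bibitem{GK} I. C. Gohberg and M. G. Krein, \emph{Systems of integral equations on a half line with kernels depending on the difference of arguments}, Amer. Math. Soc. Transl. (2) \textbf{14} (1960).

\bibitem{GKPY} L. Golinskii, A. Kheifets, F. Peherstorfer, and P. Yuditskii, \emph{Scattering theory for CMV matrices: uniqueness, Helson--Szeg\H o and strong Szeg\H o theorems}, arXiv:1008.3284.

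\bibitem{HMP2} R. O. Hryniv, Ya. V. Mykytyuk, and P. A. Perry, \emph{Inverse scattering on the line for Schr\"odinger operators with Miura potentials, II. Different Riccati representatives}, Comm. Partial Differential Equations \textbf{36} (2011); arXiv:0910.0639.

\bibitem{HMP} R. O. Hryniv, Ya. V. Mykytyuk, and P. A. Perry, \emph{Sobolev mapping properties of the scattering transform for the Schr\"odinger equation}, Contemp. Math. \textbf{535} (2011); arXiv:1002.0540.

\bibitem{KPST} T. Kappeler, P. Perry, M. Shubin, and P. Topalov, \emph{The Miura map on the line}, Int. Math. Res. Not. (2005).

\bibitem{Peller} V. V. Peller, \emph{Hankel Operators and Their Applications}, Springer, 2003.

\bibitem{Ry} E. Ryckman, \emph{A strong Szeg\H o theorem for Jacobi matrices}, arXiv:math/0604478.

\bibitem{Simon} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}, Amer. Math. Soc., 2005.

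\bibitem{SW} J. Sylvester and D. P. Winebrenner, \emph{Linear and nonlinear inverse scattering}, SIAM J. Appl. Math. \textbf{59}.

\bibitem{VY} A. Volberg and P. Yuditskii, \emph{On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals or a Cantor set of positive length}, arXiv:math/0104156.

\bibitem{Zhou} X. Zhou, \emph{$L^2$-Sobolev space bijectivity of the scattering and inverse scattering transforms}, Comm. Pure Appl. Math. \textbf{51} (1998).

\end{thebibliography}
\end{document}
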